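\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gR}{\mathfrak g_{\mathbb R}}
\newcommand{\ZR}{Z_{\mathbb R}}
\newcommand{\F}{\mathcal F}
\newcommand{\VF}{\operatorname{VF}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{\bf Localization on the Whole Lie Algebra\\ for Actions of Noncompact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
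M.~Libine connected the two character formulas of W.~Schmid and K.~Vilonen by
localizing an integral over a characteristic cycle, and later extended his
method to reductive groups acting on projective manifolds with isolated torus
fixed points. That localization takes place on a dense set of regular elements.
We prove a localization formula for any Lie group acting holomorphically on any
complex manifold. The fixed point sets are arbitrary, and when the moment map is
proper on the cycle the formula holds on the whole Lie algebra, singular elements
included. Almost everywhere it is a sum of residues with integer multiplicities.
For a transitive complexified action it shows that the integral is a measure.
On the flag variety this gives the equality of the two character formulas on
the whole Lie algebra, together with their local integrability, without any
use of representation theory.

\medskip\noindent
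{\it Keywords:} fixed point localization formula, characteristic cycles,
character formulas, residues of holomorphic vector fields.
\end{abstract}

\section{Introduction}

The compact case is the model for everything that follows. An irreducible
character of a compact connected group, pulled back to the Lie algebra, is
given by Weyl's formula as a sum over fixed points in the flag variety, and by
Kirillov's formula as an integral over a coadjoint orbit. The localization
theorem of N.~Berline and M.~Vergne \cite{BV}, \cite{BGV} turns the integral
into the sum. Both sides are continuous functions, so it is enough to compare
them at regular elements.

For a real reductive group $G_\R$ the characters are distributions on the Lie
algebra $\gR$. W.~Schmid and K.~Vilonen \cite{SV} proved two formulas for the
character attached to an equivariant sheaf $\F$ on the flag variety $X$. One,
conjectured by M.~Kashiwara \cite{K}, is a sum over fixed points. The other,
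which goes back to W.~Rossmann \cite{R}, is an integral over the characteristic
cycle $Ch(\F)\subset T^*X$. Schmid \cite{Sch} asked for a direct geometric
passage from one to the other.

M.~Libine \cite{L1} found such a passage for test functions supported in an open
dense set of regular semisimple elements. In \cite{L2} (see also the survey
\cite{L3}) he extended it to algebraic actions of reductive groups on projective
manifolds, assuming that a maximal torus has isolated fixed points. This is
the most general result of its kind that we know. It leaves open what happens
for other groups and larger fixed point sets, and what happens at singular
elements.

The second question matters already on the flag variety. In \cite{L1} the formula
is extended to all of $\gR$ by a partition of unity, using the local
integrability of the fixed point sum, which is quoted from representation
theory. But local integrability of the sum does not rule out an extra term
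supported on the singular set: in Example \ref{excircle} below the sum is zero
and the integral is a delta function. On the flag variety such terms can be
excluded by Harish-Chandra's regularity theorem \cite{HC}, as a remark in
\cite{L1} indicates. This is again a detour of the kind that Schmid's question
seeks to avoid.

In this article $G_\R$ is any Lie group acting holomorphically on any complex
manifold $X$, and we integrate over a conic cycle $\Lambda\subset T^*X$ lying over
a compact set. We prove three results.
\begin{itemize}
\item The integral localizes at the real points of the universal zero set
$Z=\{(g,x);\ \VF_g(x)=0\}$ (Theorem \ref{global}). If the moment map is proper
on the support of $\Lambda$, this holds on all of $\gR$. Otherwise it holds for a
regularized integral on an explicit open set.
\item Off a closed null subset, the integral is an analytic function
$\sum_P m_P\Res_P$. Here $P$ runs over the components of the zero set, which may
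be singular and of any dimension, and the $m_P$ are integers
(Theorem \ref{generic}).
\item If the complexified action is transitive, the integral is the direct image
of a holomorphic volume form on a chain in $Z$ (Theorem \ref{transitive}).
On the flag variety it is therefore locally integrable and equal to the fixed
point sum on all of $\gR$ (Corollary \ref{flag}).
\end{itemize}
Three examples show that the remaining hypotheses cannot simply be dropped.

Several ingredients come from earlier work. The shape of the integrand, and the
idea of pushing the cycle into the region where the exponent has negative real
part, are from \cite{L1}, \cite{L2}. Our Gaussian forms are of Mathai--Quillen
type \cite{MQ}, and the residues are those of the theory of holomorphic vector
fields \cite{Bo}, \cite{CL}, \cite{Liu}. Kashiwara \cite[\S1.9]{K} related his
character cycle to the characteristic cycle by a Fourier transform in homology;
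Theorem \ref{transitive} can be seen as a counterpart of this for integrals,
and its right hand side has the form of \cite[(1.9)]{SV}. S.~Guillermou's
hyperfunction index of a transversally elliptic pair \cite{G} is close in spirit
to Theorem \ref{global}. The multiplicities are of the kind that occurs in
Lefschetz formulas for sheaves \cite{GM}, \cite{IMT}. The main difference
from \cite{L1}, \cite{L2} is that we also move the Lie algebra variable into the
complex domain, by the contour shift familiar from Fourier analysis. Unlike a
deformation built from Schubert cells, this one does not degenerate at singular
elements.

\section{Setup}

Let $X$ be a connected complex manifold of dimension $n$ on which a Lie group
$G_\R$ acts by holomorphic transformations. Let $r=\dim\gR$, and let $\fg$ be
the complexification of $\gR$. Each $g\in\gR$ generates a holomorphic vector
field $\VF_g$, and we extend $g\mapsto\VF_g$ complex linearly to $\fg$.
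The zero set of $\VF_g$ is denoted by $X^g$. A zero $p$ is {\em nondegenerate} if
the linearization $A_{g,p}$ of $\VF_g$ on $T_pX$ is invertible. We fix a
Euclidean product $(\cdot,\cdot)$ and an orientation on $\gR$, and write $dg$ for
the volume form and for its holomorphic extension to $\fg$.

Let $\pi:T^*X\to X$ be the holomorphic cotangent bundle, with symplectic form
$\sigma=\sum d\xi_j\wedge dz_j$ and moment map $\mu:T^*X\to\fg^*$. We put
$$
H(g,\zeta)=H_g(\zeta)=\langle g,\mu(\zeta)\rangle=\langle\VF_g,\zeta\rangle .
$$

All chains are subanalytic, with integer coefficients. Such chains can be
triangulated and pushed forward by proper analytic maps, and they obey Stokes'
theorem; see \cite{Ha}, \cite[Chapters VIII, IX]{KS}. Throughout, $\Lambda$ is a
locally finite $2n$-cycle in $T^*X$ such that
$$
\text{$\Lambda$ is invariant under scaling by $\R^{>0}$,}\qquad
\text{$\pi(|\Lambda|)$ is compact,}\qquad \mu(|\Lambda|)\subset i\gR^* .
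$$
The main example is $Ch(\F)$, where $\F$ is a $G_\R$-equivariant
$\R$-constructible complex with compact support. As in \cite{SV}, a covector
$\zeta$ is identified with the real covector $2\re\zeta$, and the constant sheaf
gives the zero section with its complex orientation.

The integrand is built from a form $\alpha(g)=\sum_k\alpha_k(g)$, where
$\alpha_k(g)\in\Omega^{(k,k)}(X)$ depends holomorphically on $g\in\fg$ and
\begin{equation}\label{alpha}
\bar\partial\alpha(g)=\iota(\VF_g)\alpha(g).
\end{equation}
Let $\beta(g)$ be the component of degree $2n$ of
$e^{H_g-\sigma}\wedge\pi^*\alpha(g)$.

\begin{lem}[cf.\ \cite{L2}]\label{closed}
Each $\beta(g)$ is closed. Hence $dg\wedge\beta$ is closed on $\fg\times T^*X$.
\end{lem}

\begin{proof}
Let $v$ be the lift of $\VF_g$ to $T^*X$. Since $\iota(v)\sigma=-dH_g$, we have
$$
(d-\iota(v))\bigl(e^{H_g-\sigma}\pi^*\alpha\bigr)=e^{H_g-\sigma}\pi^*\partial\alpha .
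$$
The part of degree $2n+1$ of the right side, and the part of degree $2n+2$ of
$e^{H_g-\sigma}\pi^*\alpha$, contain $n+1$ factors $dz_j$ and so vanish. Thus
$d\beta(g)=0$. The last assertion follows because $\beta$ is holomorphic in $g$.
\end{proof}

Condition (\ref{alpha}) is used only through this lemma. Up to sign conventions,
the integrands of \cite{L2} are of this type. On the flag variety,
$\alpha(g)=\exp(\langle g,\lambda_x\rangle+\tau_\lambda)$ gives the closed form
$\frac1{n!}e^{\langle g,\mu_\lambda\rangle}(-\sigma+\pi^*\tau_\lambda)^n$ of
\cite{SV}, \cite{L1}. The integral to be computed is
\begin{equation}\label{theintegral}
\frac1{(2\pi i)^n}\int_\Lambda\Bigl(\int_{\gR}\phi(g)\beta(g)\,dg\Bigr),
\qquad \phi\in C_c^\infty(\gR).
\end{equation}
If $\mu$ is proper on $|\Lambda|$, then $|\mu(\zeta)|$ is comparable to
$\|\zeta\|$ there. The inner integral, being a Fourier transform, then decays
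rapidly, and the integral over $\Lambda$ converges absolutely.

To treat other cycles as well we introduce two sets:
\begin{align*}
U'_\Lambda&=\{g\in\gR;\ \text{no nonzero $\zeta\in|\Lambda|$ has $dH_g(\zeta)=0$}\},\\
U_\Lambda&=\{g\in\gR;\ \text{no nonzero $\zeta\in|\Lambda|$ has both
$dH_g(\zeta)=0$ and $\mu(\zeta)=0$}\}.
\end{align*}
They are open, because $|\Lambda|\cap\{\|\zeta\|=1\}$ is compact. A covector
$\zeta\in T^*_pX$ is a critical point of $H_g$ exactly when $p\in X^g$ and
$\zeta\circ A_{g,p}=0$. So $U'_\Lambda$ contains every $g$ whose zeroes are all
nondegenerate, whatever $\Lambda$ is. If $\mu$ is proper on $|\Lambda|$, then
$U_\Lambda=\gR$.

\begin{lem}\label{sard}
For almost every $g\in\gR$, the map $\mu$ vanishes at all critical points of
$H_g$. In particular, $U_\Lambda\setminus U'_\Lambda$ has measure zero.
\end{lem}

\begin{proof}
The real analytic set $\{(g,\zeta)\in\gR\times T^*X;\ dH_g(\zeta)=0\}$ is a
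countable union of manifolds. On each of them $H=0$. Differentiating,
$\langle\dot g,\mu(\zeta)\rangle=0$ for every tangent vector $(\dot g,\dot\zeta)$.
So $\mu(\zeta)=0$ wherever the projection to $\gR$ is submersive, and Sard's
theorem applies.
\end{proof}

Choose a real analytic Hermitian metric on $X$ and a complete real analytic
Riemannian metric on $T^*X$; both exist by Grauert's embedding theorem. For
$g\in\gR$, let $\psi^g_t$ be the flow on $T^*X$ of the bounded vector field
$-\nabla\re H_g/(1+|\nabla\re H_g|^2)$. For $\zeta\in|\Lambda|$ and $t\ge0$,
\begin{equation}\label{descent}
\re H(g,\psi_t^g\zeta)\le0,\quad
\text{with equality only if $t=0$ or $dH_g(\zeta)=0$.}
\end{equation}
In either case of equality, $\psi^g_t\zeta=\zeta$. Put
$\Lambda_1=\Lambda\cap\{\|\zeta\|\le1\}$, and let $R>0$ act on $T^*X$ by scaling.
For $\phi\in C_c^\infty(U_\Lambda)$ we define
\begin{equation}\label{theta}
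\theta(\phi)=\lim_{R\to\infty}J_R,\qquad
J_R=\frac1{(2\pi i)^n}\int_{\gR\times\Lambda_1}
\phi(g)\,dg\wedge(R\,\psi_1^g)^*\beta(g).
\end{equation}
Without the flow, $J_R$ would be the integral (\ref{theintegral}) truncated
at $\|\zeta\|=R$.

Next we describe the fixed point side. On $B=\fg\times X$ put
$s(g,x)=\VF_g(x)$, and let
$$
Z=\{s=0\},\qquad \ZR=Z\cap(\gR\times X).
$$
Let $\eta(g,x)\in T^*_xX$ be the Hermitian dual of $s(g,x)$, so that
$\langle s,\eta\rangle=|s|^2$, and regard $\eta$ as a 1-form on $B$. The pullback
of $\beta$ under $(g,x)\mapsto(g,-R\eta(g,x))$ is
$$
\omega_R=e^{-R|s|^2}\sum_{k=0}^n\frac{R^k}{k!}(d\eta)^k\wedge\alpha_{n-k}.
$$
As $R\to\infty$, this form tends to zero exponentially away from $Z$.

Let $D\subset U_\Lambda$ be a finite union of closed balls, with interior
$D^\circ$. Every $\phi\in C_c^\infty(D^\circ)$ has an almost analytic extension
$\tilde\phi\in C_c^\infty(\fg)$. This means that $\tilde\phi|_{\gR}=\phi$ and
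$\bar\partial\tilde\phi=O(|\im g|^N)$ for all $N$. We take $\tilde\phi$
supported in $\{\re g\in D^\circ\}$. For a compact $(r+2n)$-chain $A$ in $B$ put
$$
I_R(A)=\frac1{(2\pi i)^n}\int_A\tilde\phi\,dg\wedge\omega_R .
$$
We call a compact chain in $B$ {\em admissible} if its support meets $Z$ only in
$\ZR$, and {\em negligible} if its support contains no point $(g,x)\in Z$ with
$\re g\in D^\circ$. We write $A\sim A'$ if $A-A'$ is the sum of a negligible chain
and the boundary of an admissible chain.

\begin{thm}\label{global}
The limit (\ref{theta}) exists and defines a distribution $\theta$ on
$U_\Lambda$. There is an admissible chain $C$ with negligible boundary, given by
(\ref{C}) below and independent of $\alpha$, such that
$$
\theta(\phi)=\lim_{R\to\infty}I_R(A)
\qquad\text{for all $\phi\in C_c^\infty(D^\circ)$ and all $A\sim C$.}
$$
One can choose $A$ inside any given neighborhood of $\ZR$. If $\mu$ is proper on
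$|\Lambda|$, then $U_\Lambda=\gR$ and $\theta(\phi)$ is the integral
(\ref{theintegral}).
\end{thm}

Thus $\theta$ depends only on the germ of $\alpha$ along $\ZR$ and on a relative
homology class, which plays the role of the multiplicities. The next two
theorems make this explicit.

Let $P$ be a compact connected component of $X^{g_0}$, and let $N_P$ be a compact
subanalytic neighborhood of $P$ containing no other zeroes of $\VF_{g_0}$.
For $g$ near $g_0$ we define the residue
\begin{equation}\label{res}
\Res_P\alpha(g)=\lim_{R\to\infty}\frac1{(2\pi i)^n}\int_{\{g\}\times N_P}\omega_R .
\end{equation}
By Lemma \ref{residue}, it is holomorphic in $g$, and at a nondegenerate zero
$p$ it is the usual term $\alpha_0(g)(p)/\det A_{g,p}$.

\begin{thm}\label{generic}
Let $g_0\in U'_\Lambda$. There are integers $m_P$, indexed by the connected
components $P$ of $X^{g_0}$ and independent of $\alpha$, such that near $g_0$ the
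distribution $\theta$ is the analytic function
$$
\theta(g)=\sum_P m_P\,\Res_P\alpha(g).
$$
Only finitely many $m_P$ are nonzero, and the corresponding $P$ are compact.
\end{thm}

In general $m_P$ is a mapping degree. If $\Lambda=Ch(\F)$ and $\VF_{g_0}$ is linear
and diagonal in some coordinates at a point $p\in P$, then $m_P$ is the Euler
characteristic of the local cohomology at $p$ of the restriction of $\F$ to the
stable manifold (Proposition \ref{coefficients}). This covers all semisimple
$g_0\in U'_\Lambda$ for algebraic actions.

Suppose now that the action of $\fg$ is {\em transitive}, that is,
$g\mapsto\VF_g(x)$ maps $\fg$ onto $T_xX$ for all $x$. Then $\mu$ is proper on
$|\Lambda|$, and $Z$ is a holomorphic vector bundle over $X$ of total dimension
$r$. Write $s=\sum s_j\,\partial/\partial z_j$ in local coordinates. Because $s$
is linear of rank $n$ in $g$, there is locally a holomorphic $r$-form $\upsilon$
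on $B$ with
\begin{equation}\label{vol}
dg\wedge dz_1\wedge\dots\wedge dz_n=\upsilon\wedge ds_1\wedge\dots\wedge ds_n .
\end{equation}
Its restriction to $Z$ is independent of the choices, and defines a global form
$\vol$. If $q:Z\to\fg$ is the projection, then $q^*dg=\det A_{g,x}\cdot\vol$.

\begin{thm}\label{transitive}
Let the action of $\fg$ be transitive. For each closed ball $D\subset\gR$ there is
a compact $r$-chain $c$ in $\ZR$, independent of $\alpha$, such that
$$
\theta(\phi)=\int_c(q^*\phi)\,\alpha_0\vol
\qquad\text{for all }\phi\in C_c^\infty(D^\circ).
$$
In particular, $\theta$ is a measure on $\gR$. If some $\VF_g$ has a nondegenerate
zero, then the almost everywhere defined function
$$
F(g)=\sum_{p\in X^g}m_p(g)\,\frac{\alpha_0(g)(p)}{\det A_{g,p}}
$$
is locally integrable, and $\theta=F$ as distributions on all of $\gR$.
\end{thm}

\begin{cor}\label{flag}
Let $X$ be the flag variety of a real reductive group. The fixed point sum of
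\cite{SV} is locally integrable on $\gR$, and it equals the integral over
$Ch(\F)$ for every test function on $\gR$.
\end{cor}

The statement of the corollary is known from \cite{SV}. What is new is that its
proof uses neither representations nor Harish-Chandra's theorem.

\section{Deformation of $\Lambda$ in $\fg\times X$}

We first check that equivalent chains give the same limit. The notation
$O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\begin{lem}\label{stokes}
(a) If $A\sim A'$, then $I_R(A)-I_R(A')=O(R^{-\infty})$.

(b) If $A$ is admissible and $\partial A$ is negligible, then $I_R(A)$ has a limit.
\end{lem}

\begin{proof}
On a negligible chain, $|s|$ is bounded below wherever $\tilde\phi\ne0$, so the
integral is exponentially small. Let $S$ be admissible. By Stokes' theorem and
Lemma \ref{closed}, $(2\pi i)^nI_R(\partial S)$ is the integral of
$\bar\partial\tilde\phi\wedge dg\wedge\omega_R$ over $S$. On the compact
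subanalytic set $|S|$, the function $\im g$ vanishes wherever $s$ does. By the
\L ojasiewicz inequality \cite[Theorem 6.4]{BM}, some power of $|\im g|$ is
therefore bounded on $|S|$ by a multiple of $|s|$. Hence for every $N$ the integrand is
$$
O\bigl(R^n|s|^{2N}e^{-R|s|^2}\bigr)=O(R^{n-N}).
$$
This proves (a).

For (b), pull back $\tilde\phi\,dg\wedge\beta$ by
$(t,g,x)\mapsto(g,-tR\eta)$ and apply Stokes' theorem on $[1,\tau]\times A$,
where $1\le\tau\le2$. The same two estimates give
$I_{\tau R}(A)-I_R(A)=O(R^{-\infty})$ uniformly in $\tau$. Now sum over dyadic
intervals.
\end{proof}

Define $y:T^*X\to\gR$ by $(g,y(\zeta))=\im\langle g,\mu(\zeta)\rangle$ for
$g\in\gR$. For $(g,\zeta)\in D\times|\Lambda_1|$ we abbreviate
$$
\zeta'=\psi_1^g(\zeta),\qquad y=y(\zeta'),
$$
and for $t\in[0,1]$ we put $\kappa_t(g,\zeta)=(g+ity,\pi(\zeta'))\in B$.
By (\ref{descent}),
\begin{equation}\label{key}
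\re\bigl\langle s(\kappa_t(g,\zeta)),\zeta'\bigr\rangle
=\re H(g,\zeta')-t|y|^2\le-t|y|^2 .
\end{equation}

\begin{lem}\label{kappa}
(a) The image of $\kappa_t$ meets $Z$ only in $\ZR$.

(b) Let $\zeta\ne0$, and suppose that $t>0$ or $g\in U'_\Lambda$. Then the left
side of (\ref{key}) is strictly negative, so $\kappa_t(g,\zeta)\notin Z$.
\end{lem}

\begin{proof}
If $s=0$, then (\ref{key}) forces $ty=0$. This is (a). If the left side of
(\ref{key}) vanishes, then $dH_g(\zeta)=0$ and $\zeta'=\zeta$. For $\zeta\ne0$ this
excludes $g\in U'_\Lambda$. Since $g\in U_\Lambda$, it also gives $\mu(\zeta)\neq0$.
But $\mu(\zeta)$ is imaginary, so $y\ne0$, and therefore $t=0$.
\end{proof}

It follows that the chain
\begin{equation}\label{C}
C=(\kappa_1)_*(D\times\Lambda_1)
\end{equation}
is admissible. Its boundary is negligible: one part lies over $\partial D$, and
the other comes from $\partial\Lambda_1$ and misses $Z$. We now simplify $C$ in two
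situations.

Let $g_0\in U'_\Lambda$, and consider the compact $2n$-chain
$C_0=(\pi\circ\psi_1^{g_0})_*\Lambda_1$ in $X$. It has top dimension, so it has a
locally constant integer multiplicity on the complement of $|\partial C_0|$. By
Lemma \ref{kappa}(b) this complement contains $X^{g_0}$. We define $m_P$ to be the
multiplicity of $C_0$ along the component $P$. If $m_P\ne0$, then
$P\subset|C_0|$. So such $P$ are compact and finite in number. We choose their
neighborhoods $N_P$ to be disjoint.

\begin{prop}\label{Cgeneric}
If $D$ is a sufficiently small ball centered at $g_0\in U'_\Lambda$, then
$C\sim\sum_Pm_P\,D\times N_P$.
\end{prop}

\begin{proof}
Take $D\subset U'_\Lambda$. By Lemma \ref{kappa}, the homotopy $\kappa_t$ traces an
admissible chain and keeps $D\times\partial\Lambda_1$ away from $Z$. Hence
$C\sim(\kappa_0)_*(D\times\Lambda_1)$. The homotopy
$$
(g,\zeta)\mapsto\bigl(g,\ \pi\,\psi_1^{\,g+t(g_0-g)}(\zeta)\bigr),\qquad t\in[0,1],
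$$
stays in $\gR\times X$, so it is admissible too. For small $D$ it keeps
$D\times\partial\Lambda_1$ away from $Z$, by compactness. Thus $C\sim D\times C_0$.
Finally, $C_0-\sum m_PN_P$ has multiplicity zero near $X^{g_0}$. Its support is
compact, so it misses $X^g$ for all $g$ near $g_0$.
\end{proof}

Now let the action be transitive. Taking Hermitian orthogonal complements in
$\fg$, we write each point of $B$ as $b+\nu$, where $b\in Z$ and $\nu\perp Z$ lie
over the same $x\in X$. This makes $\varpi:B\to Z$, $b+\nu\mapsto b$, a real
analytic complex vector bundle of rank $n$. The map $s$ is a complex linear
isomorphism of each fiber onto $T_xX$. For a chain $c$ in $Z$, let $\tilde c$ be
the chain $\{b+\nu;\ b\in c,\ |\nu|\le1\}$, with the fibers given their complex
orientation.

\begin{prop}\label{Ctransitive}
If the action is transitive and $D$ is a closed ball, then $C\sim\tilde c$ for
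some compact $r$-chain $c$ in $\ZR$.
\end{prop}

\begin{proof}
Put $B^\times=B\setminus Z$. Let $T$ be a closed subanalytic subset of $Z$. We claim
that $c\mapsto\tilde c$ induces isomorphisms
\begin{equation}\label{thom}
H_k(T)\ \xrightarrow{\ \sim\ }\ H_{k+2n}(B^\times\cup T,\,B^\times).
\end{equation}
By triangulation, $T$ is a strong deformation retract of an open set $W\subset Z$.
Excision replaces $B^\times$ by $B^\times\cap\varpi^{-1}W$. Lift the retraction to
the bundle by linear isomorphisms of the fibers. The lift deforms our pair onto
$(\varpi^{-1}T,\ B^\times\cap\varpi^{-1}T)$, and so (\ref{thom}) is the Thom
isomorphism.

Apply this to $T=\ZR$ and to $T'=\ZR\setminus q^{-1}(D^\circ)$. By the five lemma,
$$
H_r(\ZR,T')\ \xrightarrow{\ \sim\ }\ H_{r+2n}(M,M'),\qquad
M=B^\times\cup\ZR,\quad M'=B^\times\cup T'.
$$
Chains in $M$ are admissible, chains in $M'$ are negligible, and $C$ is a relative
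cycle of $(M,M')$. So $C$ is homologous to $\tilde c$ for some subanalytic
relative cycle $c$ of $(\ZR,T')$.

It remains to see that the homology can be taken subanalytic. Triangulate $B$
compatibly with all the sets and chains above. Then $M$ and $M'$ are unions of open
simplices. Each is homotopy equivalent to the subcomplex of the barycentric
subdivision spanned by the barycenters it contains. Both $C$ and $\tilde c$ are
relative cycles of this pair of subcomplexes, so they are simplicially homologous.
\end{proof}

\section{Integration}

The link between the two sides is the following lemma, whose proof we postpone to
Section \ref{proofsection}.

\begin{lem}\label{shift}
Let $\phi\in C_c^\infty(D^\circ)$.

(a) $J_R-I_R(C)=O(R^{-\infty})$.

(b) If $\mu$ is proper on $|\Lambda|$, then $J_R$ differs by $O(R^{-\infty})$ from the
integral (\ref{theintegral}) truncated at $\|\zeta\|=R$.
\end{lem}

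\begin{proof}[Proof of Theorem \ref{global}]
By Lemmas \ref{stokes} and \ref{shift}(a), $J_R$ converges, and its limit is that
of $I_R(A)$ for any $A\sim C$. A pointwise limit of distributions is a distribution.
To place $A$ near $\ZR$, subdivide $C$ finely and discard the closed simplices that
miss $Z$. The remaining ones are small and meet $\ZR$. The last assertion is
Lemma \ref{shift}(b).
\end{proof}

\begin{rem}
The distribution $\theta$ does not depend on the metrics. Cutting off $\Lambda$
with another norm changes $C$ by a negligible chain, by Lemma \ref{kappa}(b), and
the proof of Lemma \ref{shift} does not require the cutoff and $\eta$ to come from
the same metric. Linear interpolation between two Riemannian metrics on $T^*X$
gives a homotopy of $C$ to which Lemma \ref{kappa} applies at each time.
\end{rem}

\begin{lem}\label{residue}
The limit (\ref{res}) is uniform and holomorphic for $g$ near $g_0$. If $N_P$
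contains a single zero $p$ of $\VF_g$, and it is nondegenerate, then the limit is
$\alpha_0(g)(p)/\det A_{g,p}$.
\end{lem}

\begin{proof}
The integral in (\ref{res}) is that of the closed form $\beta(g)$ over the graph
of $-R\eta(g,\cdot)$ above $N_P$. For $g$ near $g_0$, the function
$\re\langle s(g,\cdot),\eta(g_0,\cdot)\rangle$ is bounded below on $\partial N_P$ by a
positive constant. By Stokes' theorem, replacing $\eta(g,\cdot)$ with
$\eta(g_0,\cdot)$, or increasing $R$, changes the integral by an exponentially
small amount, uniformly in $g$. After the replacement the integral is holomorphic
in $g$. This proves the first assertion.

For the second, take coordinates $z$ centered and orthonormal at $p$, write
$A=A_{g,p}$, and substitute $z=R^{-1/2}w$. The $k$-th term of $\omega_R$ acquires
the factor $R^{k-n}$. Only $k=n$ survives, and its integral tends to
$$
\alpha_0(g)(p)\int_{\mathbb C^n}e^{-|Aw|^2}\prod_j
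d\overline{(Aw)_j}\wedge dw_j=(2\pi i)^n\,\frac{\alpha_0(g)(p)}{\det A}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Apply Theorem \ref{global} to the chain of Proposition \ref{Cgeneric}. On it
$\tilde\phi=\phi$, and Lemma \ref{residue} allows us to take the limit under the
integral over $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transitive}]
By Proposition \ref{Ctransitive}, $\theta(\phi)=\lim I_R(\tilde c)$. Put
$\epsilon=R^{-1/2}$ and change variables by $\delta_\epsilon(b+\nu)=b+\epsilon\nu$.
The domain of integration becomes $\varpi^{-1}(c)\cap\{|\nu|\le1/\epsilon\}$.
The map $\delta_\epsilon$ fixes $x$, and multiplies $s$ and
$\eta=\sum\eta_jdz_j$ by $\epsilon$.

Every term of $dg\wedge\omega_R$ is divisible by
$dg\wedge dz_1\wedge\dots\wedge dz_n$, which we rewrite using (\ref{vol}). The
$k$-th term then acquires the factor
$\epsilon^{-2k}\epsilon^k\epsilon^n=\epsilon^{n-k}$. What remains is bounded by
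$e^{-|s|^2}$ times a polynomial in $|\nu|$, uniformly in $\epsilon$. Also
$\delta_\epsilon^*\upsilon\to\varpi^*\vol$. By dominated convergence,
$$
\theta(\phi)=\frac1{(2\pi i)^n}\int_{\varpi^{-1}(c)}
\varpi^*\bigl((q^*\phi)\,\alpha_0\vol\bigr)\wedge e^{-|s|^2}\prod_jd\eta_j\wedge ds_j .
$$
The first factor has top degree along $c$, so only the restriction of the second
to the fibers matters. In an orthonormal frame $\eta_j=\bar s_j$, and the integral
over a fiber is $(2\pi i)^n$. This proves the formula. Since $c$ has finite volume,
$\theta$ is a measure.

Suppose that some zero is nondegenerate. Then $\Delta(g,x)=\det A_{g,x}$ is a
nonzero holomorphic function on the connected manifold $Z$. Write $c$ as a finite
sum of connected analytic manifolds $e$ of dimension $r$. If $\Delta$ vanishes
identically on $e$, then $e$ lies in a complex analytic set of dimension $r-1$.
A holomorphic $r$-form vanishes on every stratum of such a set, so $\vol|_e=0$.
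Otherwise $\Delta$ vanishes on a null subset of $e$, and off this subset
$q:e\to\gR$ is a local diffeomorphism. In both cases the direct image of
$\alpha_0\vol|_e$ is absolutely continuous. Hence $\theta\in L^1_{loc}(\gR)$.

By transitivity, $\mu(\zeta)\ne0$ for all $\zeta\ne0$. So Lemma \ref{sard} shows
that for almost every $g$ all zeroes are nondegenerate. At such $g$,
Theorem \ref{generic} identifies $\theta$ with $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flag}]
The action is transitive, and regular semisimple elements have nondegenerate
zeroes. At such a zero $x$ we have $\alpha_0=e^{\langle g,\lambda_x\rangle}$, and
$\det A_{g,x}$ is the product of the values at $g$ of the roots occurring in $T_xX$.
By Appendix \ref{appendix}, the integers $m_x(g)$ are the coefficients of \cite{SV}.
Apply Theorem \ref{transitive}.
\end{proof}

In the following examples $X=\mathbb{CP}^1$, $\gR=\R$ and $\alpha=1$. In the first
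two, the circle acts by rotations, with $\VF_g=igz\,\partial/\partial z$.

\begin{ex}\label{excircle}
Let $\Lambda$ be the conormal bundle of the unit circle, parametrized by
$z=e^{i\vartheta}$, $\xi=-te^{-i\vartheta}$ and oriented by $dt\wedge d\vartheta$.
Then $H_g=-igt$ and $-\sigma=i\,dt\wedge d\vartheta$ on $\Lambda$. The moment map is
proper on $|\Lambda|$, and
$$
\theta(g)=\int_\R e^{-igt}\,dt=2\pi\delta(g).
$$
The fixed point sum vanishes for all $g\ne0$. So in Theorem \ref{transitive},
transitivity cannot be replaced by local integrability of that sum.
\end{ex}

\begin{ex}
Let $\Lambda=T^*_0X$ be the characteristic cycle of the skyscraper sheaf at $0$.
The integrand of (\ref{theintegral}) vanishes identically on $\Lambda$. But $m_0=1$,
and $\theta(g)=1/(ig)$ on $U_\Lambda=\R\setminus\{0\}$. So when $\mu$ is not proper
on $|\Lambda|$, the flow in (\ref{theta}) is needed even if (\ref{theintegral})
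converges. In particular, properness on the part of $|\Lambda|$ where $\sigma\ne0$,
the convergence condition used in \cite[\S5]{L3}, does not imply the fixed point
formula for the undeformed integral.
\end{ex}

\begin{ex}
Let the action be trivial, and take $\Lambda$ as in Example \ref{excircle}. Then
$U_\Lambda$ is empty and $J_R$ is a nonzero multiple of $R\int\phi\,dg$. So the limit
(\ref{theta}) need not exist outside $U_\Lambda$.
\end{ex}

\section{Proof of Lemma \ref{shift}}\label{proofsection}

We use non-stationary phase in the following form \cite[Theorem 7.7.1]{Ho}. Let $h$
be a smooth function on $\gR$ with $\re h\le0$, let $u\in C_c^\infty(D)$, and suppose
that $|dh|^2-\re h\ge c>0$ on $D$. Then $\int ue^{Rh}dg=O(R^{-\infty})$, uniformly
as $u$ and $h$ vary in bounded sets in the $C^\infty$ topology with $c$ fixed.

With $\zeta'$ and $y$ as in (\ref{key}), we define three homotopies of maps
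$D\times|\Lambda_1|\to\fg\times T^*X$, for $t\in[0,1]$:
\begin{align*}
\Phi^0_t(g,\zeta)&=\bigl(g,\ R\,\psi_t^g\zeta\bigr),\\
\Phi^1_t(g,\zeta)&=\bigl(g+ity,\ R\zeta'\bigr),\\
\Phi^2_t(g,\zeta)&=\bigl(g+iy,\ R\,[(1-t)\zeta'-t\,\eta(\kappa_1(g,\zeta))]\bigr).
\end{align*}
Each begins where the previous one ends. Integrate the pullback of
$(2\pi i)^{-n}\tilde\phi\,dg\wedge\beta$ over $D\times\Lambda_1$. The map $\Phi^0_0$
gives the truncated integral, because $\Lambda$ is conic. The map $\Phi^1_0$ gives
$J_R$, and $\Phi^2_1$ gives $I_R(C)$. So we must show that $\Phi^1$ and $\Phi^2$
change the integral by $O(R^{-\infty})$, and that so does $\Phi^0$ when $\mu$ is
proper on $|\Lambda|$.

Apply Stokes' theorem on $[0,1]\times D\times\Lambda_1$. The homotopies preserve
$\re g$, so $\partial D$ contributes nothing. The change is the sum of an
{\em interior term}, the integral of the pullback of
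$\bar\partial\tilde\phi\wedge dg\wedge\beta$, and a {\em lateral term}, an integral
over $[0,1]\times D\times\partial\Lambda_1$. In each case $H\circ\Phi=Rh$, where
$h(t,g,\zeta)$ does not depend on $R$. The integrands are $e^{Rh}$ times
polynomials in $R$ of degree at most $n$ with smooth coefficients.

\medskip\noindent{\it Interior terms.}
For $\Phi^0$ the term is zero, since $\bar\partial\tilde\phi$ vanishes on $\gR$.
For $\Phi^1$ we have $\re h\le-t|y|^2$ by (\ref{key}), while
$$
|\bar\partial\tilde\phi(g+ity)|\le C_N(t|y|)^{2N}\le C_N(t|y|^2)^N .
$$
So the integrand is $O(R^{n-N})$ for every $N$. For $\Phi^2$, write
$s=s(\kappa_1(g,\zeta))$. Then
\begin{equation}\label{h2}
\re h=(1-t)\re\langle s,\zeta'\rangle-t|s|^2 .
\end{equation}
By (\ref{key}), $|y|^2\le-\re\langle s,\zeta'\rangle\le|s|\,\|\zeta'\|$. Since $y$ and
$\zeta'$ are bounded, $\re h\le-c|y|^4$ for some $c>0$. As
$\bar\partial\tilde\phi(g+iy)=O(|y|^{4N})$, the integrand is again $O(R^{n-N})$.

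\medskip\noindent{\it Lateral terms.}
Here $\|\zeta\|=1$. For $\Phi^2$, Lemma \ref{kappa}(b) gives
$\re\langle s,\zeta'\rangle<0$, and in particular $s\ne0$. By (\ref{h2}) and
compactness, $\re h$ is bounded above by a negative constant, so the term is
exponentially small.

For $\Phi^0$ and $\Phi^1$ we integrate first over $g$, keeping $t$ and $\zeta$ fixed.
We know that $\re h\le0$. By compactness and non-stationary phase, it suffices to
show that $d_gh\ne0$ wherever $\re h=0$.

For $\Phi^0$ we have $h=H(g,\psi^g_t\zeta)$. If $\re h=0$, then by (\ref{descent})
either $t=0$ or $dH_g(\zeta)=0$. In both cases the chain rule gives
$d_gh=\mu(\zeta)$. This is nonzero when $\mu$ is proper on $|\Lambda|$.

For $\Phi^1$, suppose that $\re h=0$. The proof of Lemma \ref{kappa}(b) shows that
$dH_g(\zeta)=0$, $\mu(\zeta)\ne0$ and $t=0$. For $t=0$ we have
$h=H(g,\psi_1^g\zeta)$, so again $d_gh=\mu(\zeta)\ne0$. This completes the proof.
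\qed

\appendix
\section{Equality of Coefficients}\label{appendix}

Let $\Lambda=Ch(\F)$, with $\F$ equivariant, and let $g_0\in U'_\Lambda$. Suppose
that a component $P$ of $X^{g_0}$ has a point $p$ with holomorphic coordinates
centered at $p$ in which
$$
\VF_{g_0}=\sum_j a_jz_j\frac{\partial}{\partial z_j}.
$$
Such coordinates exist at every zero when the action extends to an algebraic
action of a complex linear algebraic group and $g_0$ is semisimple. Indeed, $g_0$
then lies in the Lie algebra of an algebraic torus fixing $p$, and Cartan's
linearization theorem applies to the compact form of that torus. Let
$X^-=\{z;\ z_j=0\text{ whenever }\re a_j\ge0\}$ be the local stable manifold.

\begin{prop}\label{coefficients}
$m_P=\chi\bigl(R\Gamma_{\{p\}}(\F|_{X^-})_p\bigr)$.
\end{prop}

\begin{proof}
{\it Step 1: $m_P$ is a local degree.}
By definition, $m_P$ is the degree over $p$ of $\pi\circ\psi_1^{g_0}$ on $\Lambda_1$.
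If $\zeta\in|\Lambda|$ is mapped to $p$, then $H_{g_0}(\psi^{g_0}_1\zeta)=0$. By
(\ref{descent}), $\zeta$ is critical, and so it is the zero covector $0_p$. Thus
$m_P$ is the local degree on $\Lambda$ at $0_p$ of $z\circ\pi\circ\psi_1^{g_0}$.

The same reasoning applies to the flow of any smooth vector field near $0_p$ that
vanishes at the critical points of $H_{g_0}=\sum a_jz_j\xi_j$ and strictly decreases
$\re H_{g_0}$ elsewhere. These fields form a convex set, so they all give the same
degree. We take
$$
\dot z_j=-\bar a_j\bar\xi_j,\qquad \dot\xi_j=-\bar a_j\bar z_j .
$$
Solve this linear system and multiply each component by a nonzero complex constant.
We find that $m_P$ is the local degree of the map
$\Psi=(b_jz_j-c_j\bar\xi_j)_{j=1}^n$, where $(b_j,c_j)=(a_j,|a_j|\tanh|a_j|)$ if
$a_j\neq0$, and $(b_j,c_j)=(1,0)$ if $a_j=0$.

\medskip\noindent{\it Step 2: reduction to a Morse function.}
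Put $\epsilon_j=-1$ if $\re a_j<0$, and $\epsilon_j=1$ otherwise. Move $(b_j,c_j)$
linearly to $(\epsilon_j,1)$ as $t$ goes from $0$ to $1$. The microsupport $SS(\F)$
contains $|\Lambda|$, and $\re H_{g_0}$ vanishes on it by equivariance. So at a zero
of $\Psi$ in $SS(\F)$ we have
\begin{equation}\label{zeros}
0=\re H_{g_0}=\sum_{a_j\ne0}\frac{(1-t)|a_j|^2+t|\re a_j|}{c_j}\,|z_j|^2 .
\end{equation}
For $t<1$ this gives $z_j=\xi_j=0$ whenever $a_j\ne0$, so the point is critical.
If it lies in $|\Lambda|$, then $\xi=0$, and hence $z=0$.

For $t=1$ the zero set of $\Psi$ is the graph of $df$, where
$f=\sum\epsilon_j|z_j|^2$. By (\ref{zeros}), $f=|z|^2$ on the intersection of this
graph with $SS(\F)$. The set $SS(\F)$ is subanalytic, conic and isotropic, so the
canonical 1-form vanishes on every analytic arc in it. Hence $f$ is constant on any
analytic arc in the intersection. By the curve selection lemma, $0_p$ is not an
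accumulation point of the intersection.

Thus the degree is unchanged by the homotopy, and $m_P$ is the local intersection
number of $Ch(\F)$ with the graph of $df$. Kashiwara's index theorem
\cite[Theorem 9.5.6]{KS} says that when this graph meets $SS(\F)$ at most in
$df(p)$, the intersection number is $\chi(R\Gamma_{\{f\ge0\}}(\F)_p)$. The sign
conventions agree, because both numbers equal $1$ for the constant sheaf.

\medskip\noindent{\it Step 3: restriction to $X^-$.}
Write $f=v^2-u^2$, where $u^2=\sum_{\re a_j<0}|z_j|^2$ and $v\geq 0$, $u\geq 0$.
Along the flow of $g_0$, the function $u$ strictly decreases where it is nonzero,
and $v$ does not decrease. Fix a small $\delta_0>0$, and for $\delta\le\delta_0$ put
$\Omega_\delta=\{v<u<\delta\}$. These sets are cofinal among the traces of
neighborhoods of $p$ on $\{f<0\}$.

Flowing backwards defines a submersion of $\Omega_\delta$ onto an open subset
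$\Sigma_\delta$ of $\{u=\delta_0\}$, whose fibers are intervals. By equivariance,
$\F|_{\Omega_\delta}$ is the pullback of $\F|_{\Sigma_\delta}$. The set
$\Sigma_\delta$ contains the sphere $S=X^-\cap\{u=\delta_0\}$ and lies in
$\{v<\delta\}$, so these sets form a neighborhood basis of $S$. Therefore
$$
\varinjlim H^*(\Omega_\delta,\F)=\varinjlim H^*(\Sigma_\delta,\F)=H^*(S,\F)
=\varinjlim H^*(\Omega_\delta\cap X^-,\F).
$$
The long exact sequences of local cohomology now show that
$R\Gamma_{\{f\ge0\}}(\F)_p$ and $R\Gamma_{\{p\}}(\F|_{X^-})_p$ have the same Euler
characteristic.
\end{proof}

Finally, let $X$ be the flag variety and $g_0$ regular semisimple. Both character
formulas depend on a twisted sheaf only through its characteristic cycle, so as in
\cite{L1} we may take $\F$ untwisted. Exponential coordinates on the big cell
centered at a zero $p$ linearize the Cartan subgroup. The coefficient of
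\cite[(5.25b)]{SV} is $\chi(R\Gamma_{\{p\}}(\F|_O)_p)$; see \cite[Appendix A]{L1}.
Here $O$ is a Schubert cell. In our coordinates it is spanned by $X^-$ and by some
of the axes for which $a_j$ is purely imaginary, and all $a_j$ are nonzero.

The difference between this coefficient and $m_p$ is, up to sign, the integral
with respect to the Euler characteristic of the function $x\mapsto\chi(\F_x)$ over
the intersection of $O\setminus X^-$ with a small sphere around $p$. The elliptic
part of $g_0$ generates a compact torus of transformations of $X$. This torus
preserves both the set and the function, and has no fixed point in the set. So the
integral is zero, and the two coefficients are equal.

\end{document}
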